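\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Schr\"odinger operators on cylindrical ends]{A short proof of
finite dimensionality and generic vanishing for Schr\"odinger
operators on cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colding, De Lellis and Minicozzi proved that, on a manifold whose
ends are cylinders over cross-sections with large spectral gaps, the
solutions of a Schr\"odinger equation with a given exponential growth
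form a finite dimensional space. They also proved that a small change
of the potential, or of the metric on a surface, removes all non-zero
solutions that vanish at infinity.

We give a short proof of their theorem, including the case of
surfaces whose ends are only bi-Lipschitz to cylinders. It uses
neither a three circles inequality nor unique continuation, and it
applies to all bounded potentials.
\end{abstract}

\maketitle

\section{Introduction}

On a closed manifold, the kernel of a Schr\"odinger operator is
finite dimensional for a simple reason: the $L^2$ norm of a solution
bounds its energy. The linearizations of geometric problems often
live on non-compact manifolds, where this is not enough, since a
solution might have almost all of its norm far out on an end. We will
see that on a cylindrical end one weighted estimate, with one fixed
weight, rules this out.

Throughout, $(M,g)$ is a smooth, connected, complete Riemannian
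manifold of dimension $n+1$ that is the union of a compact set and
$k\geq 1$ disjoint ends $E_1,\dots,E_k$. Following \cite{CDM}, we call
the ends \emph{cylindrical} in either of two cases:
\begin{itemize}
\item $n\geq 2$, and $E_i$ is isometric to $N_i\times[0,\infty)$ with
$N_i$ closed.
\item $n=1$, and $E_i$ is bi-Lipschitz to $\Sph^1\times[0,\infty)$,
with bounded curvature and with a positive lower bound for the
injectivity radius. Here we put $N_i=\Sph^1=\RR/2\pi\ZZ$.
\end{itemize}
The \emph{gap condition} asks that, for each $i$, the eigenvalues
$0=\lambda_0\leq\lambda_1\leq\dots$ of $-\Delta_{N_i}$ satisfy
\begin{equation}\label{e:gaps}
 \limsup_{m\to\infty}\,(\lambda_m-\lambda_{m-1})=\infty\,.
\end{equation}
Circles, round spheres and Zoll surfaces have this property; see the
introduction of \cite{CDM}.

A potential is a bounded measurable function $V:M\to\RR$. Solutions
of $\Delta u+Vu=0$ are weak solutions in $W^{1,2}_{\mathrm{loc}}$;
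they are $C^1$ by elliptic regularity. We write
$H_\alpha=H_\alpha(\Delta+V)$ for the space of solutions such that
$\e^{-\alpha r}u\to0$ as $r\to\infty$, where $r$ is the distance from
a base point.

\begin{Thm}\label{t:main}
Suppose that $M$ has cylindrical ends satisfying \eqref{e:gaps} and
that $|V|\leq\Lambda$.
\begin{enumerate}
\item For each $\alpha\in\RR$, we have
$\dim H_\alpha(\Delta+V)\leq d(M,\alpha,\Lambda)<\infty$.
\item There are smooth functions $f_l$, tending to zero uniformly
together with each of their covariant derivatives, so that
$H_0(\Delta+V+f_l)=\{0\}$.
\item If $n=1$, then there are smooth functions $f_l$, tending to
zero in the same sense, so that the metrics $g_l=(1+f_l)\,g$ have
cylindrical ends and $H_0(\Delta_{g_l}+V)=\{0\}$.
\end{enumerate}
\end{Thm}

By (2), the potentials with $H_0=\{0\}$ are dense both in $L^\infty$
and in $C^{0,1}$. Thus Theorem \ref{t:main} contains the main theorem
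of Colding, De Lellis and Minicozzi, \cite{CDM}, along with its
version for surfaces. It is somewhat stronger, since they take $V$ to
be Lipschitz unless the cross-sections are spheres or Zoll surfaces.
Moreover, our proof of (2) does not use \eqref{e:gaps}. For surfaces,
our proof of (1) uses the upper curvature bound, but not the lower
one or the bound on the injectivity radius.

\subsection{Earlier work}

The only earlier proof of the whole theorem that we know is the
original one. It starts from two three circles inequalities, one for
Lipschitz and one for bounded potentials, which come from coupled
differential inequalities for the high and low frequencies of a
solution. Finite dimensionality and density then follow from
compactness arguments that rely on Aronszajn's unique continuation
theorem. For surfaces, \cite{CDM} constructs a harmonic function of
linear growth on each end and estimates the resulting conformal map
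and its inverse with Bloch's theorem and a Harnack inequality. None
of these steps is needed below. Before \cite{CDM}, Hang and Lin,
\cite{HL}, had obtained dimension bounds for small potentials.

The tools that we use instead have a long history. Taking the Fourier
transform along a cylinder, with an exponential weight that avoids
the spectrum of the cross-section, is the method of Agmon and
Nirenberg, \cite{AN}; see also Lockhart and McOwen, \cite{LM}. The
closest result to our weighted estimate, Lemma \ref{l:carleman}, is a
Carleman estimate of Elton, proposition 3.2 in \cite{E}. Apart from
the constant, the sign of the weight and the class of functions, it
is the same inequality. Elton, building on Meshkov, \cite{Me}, used
it with a sequence of weights to exclude superexponential decay; see
Filonov and Krymskii, \cite{FK}, for what can happen without large
gaps. Counting solutions by playing a doubling bound against the
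reverse Poincar\'e inequality is familiar from Colding and Minicozzi,
\cite{CM}, and Kleiner, \cite{K}.

Two ideas are taken from \cite{CDM} itself: comparing solutions for
different potentials by Green's identity, and reducing surfaces to
the product case by a conformal change. Baire category arguments for
eigenfunctions appear in Uhlenbeck, \cite{U}, and in Agmon, Herbst
and Skibsted, \cite{AHS}. Our bound on the conformal factor combines
the length-area method, \cite{Ah}, with the point selection known as
the Heinz trick; cf.\ \cite{S} and section 4.3 in \cite{MS}.

\subsection{Outline of the paper}

Section \ref{s:two} contains the two integral estimates that we need.
In Section \ref{s:dim}, we prove (1) when the ends are products. We
place $\tau^2$ in a spectral gap so wide that, for the weight
$\e^{-\tau t}$, the potential can be absorbed. A solution in
$H_\alpha$ is then controlled by its $L^2$ norm on a fixed compact
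set, and the count is the same as on a closed manifold.

Section \ref{s:dense} proves (2) and (3) together, without using (1).
In Section \ref{s:surf}, we reduce (1) for surfaces to the product
case. The point there is that an upper bound for the conformal factor
is all that one needs. This completes the proof of Theorem
\ref{t:main}.

Appendix \ref{s:three} is not part of the proof. It shows that the
factorization behind Lemma \ref{l:carleman} also gives the three
circles inequality of \cite{CDM} for the Sobolev norm, now for
bounded potentials.

\section{Two integral estimates}\label{s:two}

The first estimate is the usual reverse Poincar\'e inequality. Suppose
that $\Delta u+Vu=0$ on $M$ with $|V|\leq\Lambda$. If $\Omega$ is
compact and $T_1(\Omega)$ is its tubular neighborhood of radius one,
then
\begin{equation}\label{e:rp}
 \int_\Omega|\nabla u|^2\leq(4+2\Lambda)\int_{T_1(\Omega)}u^2\,.
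\end{equation}
Indeed, testing the equation with $\eta^2u$, where
$\eta=(1-\dist(\cdot,\Omega))_+$, gives
\[
 \int\eta^2|\nabla u|^2
 =\int\left(V\eta^2u^2-2\eta u\,\langle\nabla\eta,\nabla u\rangle\right)
 \leq(\Lambda+2)\int_{T_1(\Omega)}u^2+\frac12\int\eta^2|\nabla u|^2\,.
\]

The second estimate lives on a cylinder $N\times\RR$, with $N$ closed
and with coordinates $(\theta,t)$. Let $\phi_j$ be an orthonormal
basis of $L^2(N)$ with $\Delta_N\phi_j=-\lambda_j\phi_j$, and write
$[w]_j(t)=\int_Nw(\theta,t)\,\phi_j(\theta)\,d\theta$. Here and below,
$\|\cdot\|$ is the $L^2$ norm.

\begin{Lem}\label{l:carleman}
Suppose that $\tau\in\RR$ and $|\tau^2-\lambda_j|\geq\gamma$ for every
$j$. If $\e^{-\tau t}w$ and $\e^{-\tau t}\Delta w$ are in
$L^2(N\times\RR)$, where $\Delta w$ is taken in the sense of
distributions, then
\begin{equation}\label{e:carleman}
 \gamma\,\|\e^{-\tau t}w\|\leq\|\e^{-\tau t}\Delta w\|\,.
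\end{equation}
\end{Lem}

\begin{proof}
The functions $v_j=\e^{-\tau t}[w]_j$ and
$F_j=\e^{-\tau t}[\Delta w]_j$ are in $L^2(\RR)$ and satisfy
$\left((\partial_t+\tau)^2-\lambda_j\right)v_j=F_j$ as tempered
distributions. Their Fourier transforms are therefore related by
$\left((i\xi+\tau)^2-\lambda_j\right)\hat v_j=\hat F_j$. Bounding each
factor below by its real part,
\[
 \left|(i\xi+\tau)^2-\lambda_j\right|
 =\big|i\xi+\tau-\lambda_j^{1/2}\big|\,
  \big|i\xi+\tau+\lambda_j^{1/2}\big|
 \geq|\tau^2-\lambda_j|\geq\gamma\,.
\]
By Plancherel's theorem, $\gamma\,\|v_j\|\leq\|F_j\|$. Now square and
sum over $j$.
\end{proof}

\section{Dimension bounds when the ends are products}\label{s:dim}

In this section $n\geq1$ and each $E_i$ is isometric to
$N_i\times[0,\infty)$. Extend the coordinate $t$ by zero to the rest
of $M$ and put $M_R=\{t\leq R\}$. For $R>0$, this is a compact domain
with smooth boundary, and $T_1(M_R)\subset M_{R+1}$.

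\begin{Pro}\label{p:dim}
Part (1) of Theorem \ref{t:main} holds when the ends are products.
\end{Pro}

\begin{proof}
Since $H_\alpha$ increases with $\alpha$, we may take $\alpha\geq0$.
The constants $C$ and $C_*$ will depend only on $M$, $\alpha$ and
$\Lambda$. Fix a smooth function $\chi(t)$ that is zero for
$t\leq1/2$ and one for $t\geq1$.

Consider one end $E=N\times[0,\infty)$. By \eqref{e:gaps}, there is an
$m$ with $\lambda_{m-1}\geq\alpha^2$ and
$\lambda_m-\lambda_{m-1}\geq2\Lambda+2$. Then
$\tau=(\lambda_{m-1}+\Lambda+1)^{1/2}$ is larger than $\alpha$, and
\begin{equation}\label{e:tau}
 |\tau^2-\lambda_j|\geq\Lambda+1\quad\text{for every }j\,.
\end{equation}
Given $u\in H_\alpha$, extend $w=\chi u$ by zero from $E$ to
$N\times\RR$. We have
\[
 \Delta w=-Vw+h\,,\qquad h=2\chi'\,u_t+\chi''\,u\,,
\]
and $h$ is supported in $N\times[0,1]$. As $r-t$ is bounded on $E$ and
$\tau>\alpha$, the function $\e^{-\tau t}w$ is in $L^2$, and hence so
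is $\e^{-\tau t}\Delta w$. Lemma \ref{l:carleman} gives
\[
 (\Lambda+1)\,\|\e^{-\tau t}w\|\leq\Lambda\,\|\e^{-\tau t}w\|+\|h\|\,.
\]
Thus $\|\e^{-\tau t}w\|\leq\|h\|$. Together with \eqref{e:rp}, this
gives the key estimate
\begin{equation}\label{e:key}
 \int_{E\cap\{t\geq1\}}\e^{-2\tau t}u^2
 \leq C\int_{M_1}\left(u^2+|\nabla u|^2\right)
 \leq C\int_{M_2}u^2\,.
\end{equation}

We use \eqref{e:key} on all of the ends, each with its own $\tau$. It
shows first that $u$ is identically zero if it vanishes on $M_2$.
Second, it bounds $\int_{M_3}u^2$ by $C\int_{M_2}u^2$, so that by
\eqref{e:rp}
\begin{equation}\label{e:rayleigh}
 \int_{M_2}|\nabla u|^2\leq C_*\int_{M_2}u^2
 \quad\text{for every }u\in H_\alpha\,.
\end{equation}
Let $d$ be the number of Neumann eigenvalues of $M_2$ in $[0,C_*]$,
counted with multiplicity. If $u\in H_\alpha$ is orthogonal in
$L^2(M_2)$ to the corresponding $d$ eigenfunctions, then
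\eqref{e:rayleigh} forces $u$ to vanish on $M_2$, and so on $M$.
Therefore $\dim H_\alpha\leq d$.
\end{proof}

\section{Density of potentials and metrics with $H_0=\{0\}$}
\label{s:dense}

We return to general cylindrical ends. On each end, let $s$ be the
second component of the isometry, or bi-Lipschitz map, onto
$N_i\times[0,\infty)$, and put $s=0$ elsewhere. After multiplying by a
constant, $s$ is a proper $1$-Lipschitz function on $M$, and there is
a constant $c$ with
\begin{equation}\label{e:vol}
 \Vol\{a\leq s\leq b\}\leq c\,(b-a)\quad\text{for }0<a\leq b\,.
\end{equation}

Let $X$ be the space of smooth functions $f$ on $M$ for which
$\int|f|$ and $\sup|\nabla^jf|$, $j=0,1,\dots$, are all finite. These
seminorms make $X$ a Fr\'echet space, so Baire's theorem applies to
it. Both density statements are cases of the next proposition.

\begin{Pro}\label{p:dense}
Let $V$ and $W$ be potentials. For all $f$ in a dense subset of $X$,
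each $u\in H_0(\Delta+V+fW)$ satisfies $Wu=0$ almost everywhere.
\end{Pro}

The equation enters the proof only through Green's identity:

\begin{Lem}\label{l:green}
If $u_1\in H_0(\Delta+V_1)$, $u_2\in H_0(\Delta+V_2)$, and the
potentials differ by an integrable function, then
$\int_M(V_1-V_2)\,u_1u_2=0$.
\end{Lem}

\begin{proof}
For $R>1$, put $\eta=\min\{1,(R+1-s)_+\}$. Test the first equation
with $\eta u_2$ and the second with $\eta u_1$, and subtract:
\[
 \int\eta\,(V_1-V_2)\,u_1u_2
 =\int_{\{R\leq s\leq R+1\}}
 \langle\nabla\eta,\,u_2\nabla u_1-u_1\nabla u_2\rangle\,.
\]
By \eqref{e:rp}, the right side is bounded in absolute value by a
constant times the integral of $u_1^2+u_2^2$ over
$\{R-1\leq s\leq R+2\}$. This set has volume at most $3c$, and $u_1$
and $u_2$ vanish at infinity, so the right side tends to zero as
$R\to\infty$. Dominated convergence applies on the left.
\end{proof}

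\begin{proof}[Proof of Proposition \ref{p:dense}]
Let $Y$ be the separable Banach space of continuous functions on $M$
that vanish at infinity, with the sup norm. The trilinear form
\[
 B(h,u_1,u_2)=\int_Mh\,W\,u_1u_2
\]
is continuous on $X\times Y\times Y$. Let $Y'$ be the set of $u\in Y$
for which $Wu$ is not zero almost everywhere. For each $u\in Y'$,
there is an $h\in C_0^\infty(M)$ with $B(h,u,u)\neq0$. Hence $h$ and
$u$ have open neighborhoods $O\subset X$ and $U\subset Y$ with
\begin{equation}\label{e:nonzero}
 B\neq0\quad\text{on }O\times U\times U\,.
\end{equation}
Since $Y$ is separable, countably many of these sets $U$ cover $Y'$.
By Baire's theorem, it is enough to show that each of the sets
\[
 \cF_U=\{f\in X\,|\,H_0(\Delta+V+fW)\cap U\neq\emptyset\}
\]
is nowhere dense.

If $f$ and $f'$ are in $\cF_U$, then Lemma \ref{l:green} gives
$B(f'-f,u_1,u_2)=0$ for some $u_1,u_2\in U$. By \eqref{e:nonzero},
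$f'-f$ does not lie in $\epsilon\,O$ for any $\epsilon>0$. In other
words, when $f\in\cF_U$, the open sets $f+\epsilon\,O$ miss $\cF_U$,
and so they miss its closure. They contain the points $f+\epsilon h$,
which tend to $f$ as $\epsilon\to0$. Thus the interior of the closure
of $\cF_U$ contains no point of $\cF_U$, and so it is empty.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{t:main}]
Part (2) is Proposition \ref{p:dense} with $W=1$.

For (3), take $W=V$ and choose $f_l\to0$ in the dense set, with
$|f_l|\leq1/2$. On a surface, the metric $g_l=(1+f_l)\,g$ satisfies
\[
 (1+f_l)\,(\Delta_{g_l}+V)=\Delta_g+V+f_lV\,.
\]
So any $u\in H_0(\Delta_{g_l}+V)$ has $Vu=0$ almost everywhere. Then
$u$ is harmonic and vanishes at infinity, and $u=0$ by the maximum
principle.

Finally, the ends of $g_l$ are cylindrical. The metric $g_l$ is
bi-Lipschitz to $g$, so the areas of its unit balls have a positive
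lower bound. Its Gauss curvature
$(1+f_l)^{-1}\left(K_g-\frac12\Delta_g\log(1+f_l)\right)$ is bounded.
On a complete manifold, these two properties imply a positive lower
bound for the injectivity radius; see section 4 in \cite{CGT}.
\end{proof}

\section{Surfaces with bi-Lipschitz ends}\label{s:surf}

It remains to prove part (1) of Theorem \ref{t:main} when $n=1$. We
keep the function $s$ and the constant $c$ from \eqref{e:vol}, and we
fix $\kappa>0$ so that the Gauss curvature satisfies $K\leq\kappa$.

\begin{Pro}\label{p:conf}
The interior of each end has coordinates
$(\theta,t)\in\Sph^1\times(t_-,\infty)$, where $-\infty\leq t_-<0$,
so that $t\to\infty$ exactly when $s\to\infty$ and
\begin{equation}\label{e:rho}
 g=\rho^2\,(d\theta^2+dt^2)\,.
\end{equation}
The smooth positive function $\rho$ is bounded above on $\{t\geq2\}$.
\end{Pro}

We first check that this finishes the proof of the theorem.

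\begin{proof}[Proof of part (1) of Theorem \ref{t:main} for $n=1$]
Extend $\rho$ from the sets $\{t\geq2\}$ to a smooth positive function
on $M$. The rest of $M$ has compact closure, so $\rho_0=\sup\rho$ is
finite. The ends of $\tilde g=\rho^{-2}g$ are products with
cross-section $\Sph^1$. Since $\Delta_{\tilde g}=\rho^2\Delta_g$ and
$\dist_g\leq\rho_0\dist_{\tilde g}$, we have for $\alpha\geq0$
\[
 H_\alpha(\Delta_g+V)\subset
 H_{\rho_0\alpha}(\Delta_{\tilde g}+\rho^2V)\,,
\]
where growth on the right is measured in $\tilde g$. Now
$|\rho^2V|\leq\rho_0^2\Lambda$, and $\tilde g$ and $\rho_0$ depend
only on $(M,g)$, so Proposition \ref{p:dim} gives the bound.
\end{proof}

Proposition \ref{p:conf} is proved in the two subsections below.

\subsection{The conformal type of an end}

By the uniformization theorem, a Riemannian surface homeomorphic to an
open annulus is conformal to a flat cylinder $\Sph^1\times(t_-,t_+)$
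with $-\infty\leq t_-<t_+\leq\infty$; see section IV.6 in \cite{FaK}.
Applied to the interior of an end, this gives \eqref{e:rho}. A
homeomorphism of open annuli matches up their two topological ends.
So, after reflecting and translating $t$, we may assume that
$t_-<0<t_+$ and that $t\to t_+$ exactly when $s\to\infty$.

To see that $t_+=\infty$, let $s_0$ be the maximum of $s$ on $\{t=0\}$
and put $Z=\{t\geq0,\ s_0\leq s\leq s_0+R\}$. Since $s$ is
$1$-Lipschitz, each segment $\{\theta\}\times[0,t_+)$ meets $Z$ in a
set of $g$-length at least $R$. If $t_+$ were finite, then the
Cauchy-Schwarz inequality and \eqref{e:vol} would give
\[
 (2\pi R)^2\leq\left(\int_Z\rho\,d\theta\,dt\right)^2
 \leq2\pi t_+\int_Z\rho^2\,d\theta\,dt\leq2\pi t_+\,cR\,,
\]
which fails for large $R$.

\subsection{An upper bound for the conformal factor}

In this subsection the disks $D_\delta(x)$, the distances $|z-x|$,
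the integrals and the Laplacian are those of the flat metric
$d\theta^2+dt^2$. Disks of radius at most one are embedded. We show
first that small disks have uniformly small $g$-area.

\begin{Lem}\label{l:area}
If $t(x)\geq1$ and $0<\delta<1$, then
\[
 A(\delta):=\int_{D_\delta(x)}\rho^2\leq\frac{2\pi c^2}{\log(1/\delta)}\,.
\]
\end{Lem}

\begin{proof}
Being a coordinate of a homeomorphism, $s$ has no local extrema in the
interior of the end. Its maximum and minimum on the closed disk are
thus attained on $\partial D_\delta(x)$, so they differ by at most the
$g$-length of this circle. By \eqref{e:vol} and the Cauchy-Schwarz
inequality,
\[
 A(\delta)^2\leq c^2\left(\int_{\partial D_\delta(x)}\rho\right)^2
 \leq2\pi c^2\,\delta\,A'(\delta)\,.
\]
That is, $(-1/A)'\geq1/(2\pi c^2\delta)$. Integrate this from $\delta$
to $1$.
\end{proof}

We can now bound $\rho(z_0)$ at any point with $t(z_0)\geq2$. Let $x$
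be a point where $(1-|z-z_0|)\,\rho(z)$ attains its maximum on
$D_1(z_0)$. Put $m=\rho(x)$ and $\sigma=\frac12(1-|x-z_0|)$, so that
$0<\sigma\leq1/2$. The choice of $x$ gives
\[
 \rho(z_0)\leq2\sigma m\leq m
 \qquad\text{and}\qquad\rho\leq2m\ \text{ on }D_\sigma(x)\,.
\]
If $\sigma m\leq1$, then $\rho(z_0)\leq2$. Otherwise
$D=D_{1/m}(x)$ is contained in $D_\sigma(x)$, and the formula for the
curvature of \eqref{e:rho} gives
\[
 \Delta\log\rho=-K\rho^2\geq-4\kappa m^2\quad\text{on }D\,.
\]
Hence $\psi=\log\rho+\kappa m^2|z-x|^2$ is subharmonic on $D$, and so
is $\e^{2\psi}$. The mean value inequality and Lemma \ref{l:area}
yield
\[
 \pi=\frac{\pi}{m^2}\,\e^{2\psi(x)}\leq\int_D\e^{2\psi}
 \leq\e^{2\kappa}\int_D\rho^2
 \leq\frac{2\pi c^2\,\e^{2\kappa}}{\log m}\,.
\]
Therefore $\rho(z_0)\leq m\leq\exp(2c^2\e^{2\kappa})$. This completes
the proof of Proposition \ref{p:conf}, and with it the proof of
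Theorem \ref{t:main}. \qed

\appendix

\section{The three circles inequality}\label{s:three}

Although we did not need it, the three circles inequality of
\cite{CDM} is of interest in itself. In this appendix, we prove it by
keeping the boundary terms in the factorization used for Lemma
\ref{l:carleman}. Let $u\in C^1(N\times[0,T])$ solve $\Delta u+Vu=0$,
where $N$ is closed and $|V|\leq\Lambda$, and set
\[
 I(t)=\int_{N\times\{t\}}\left(u^2+|\nabla u|^2\right)d\theta
 =\sum_j\left(([u]_j')^2+(1+\lambda_j)\,[u]_j^2\right).
\]

\begin{Thm}\label{t:three}
There is a constant $C=C(\Lambda)$ so that, for every $\tau>0$
satisfying \eqref{e:tau} and every $t\in[0,T]$,
\begin{equation}\label{e:three}
 \e^{-2\tau t}I(t)\leq C\left(I(0)+\e^{-2\tau T}I(T)\right).
\end{equation}
\end{Thm}

To recover the form in \cite{CDM}, suppose that
$I(T)\leq\e^{\alpha T}I(0)$. Take any $m$ with
$\lambda_m-\lambda_{m-1}\geq2\Lambda+2$ and
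$2\lambda_{m-1}^{1/2}\geq|\alpha|$, and put
$\tau^2=\lambda_{m-1}+\Lambda+1$. Then \eqref{e:three} gives, with a
new $C=C(\Lambda)$,
\[
 \log I(t)\leq C+\big(C+2\lambda_{m-1}^{1/2}\big)\,t+\log I(0)\,.
\]
This is proved in \cite{CDM} with $C$ depending on
$\|V\|_{C^{0,1}}$.

\begin{proof}[Proof of Theorem \ref{t:three}]
If $y'=ay+F$ on $[0,T]$ for a real constant $a\neq0$, then
\begin{equation}\label{e:ode}
 \max\left\{\sup|y|,\ |a|^{1/2}\|y\|\right\}
 \leq|y(0)|+|y(T)|+|a|^{-1/2}\|F\|\,.
\end{equation}
To see this, reverse $t$ if necessary so that $a<0$. Then apply the
Cauchy-Schwarz inequality, and Young's inequality for convolutions, to
$y(t)=\e^{at}y(0)+\int_0^t\e^{a(t-t')}F(t')\,dt'$.

Put $\mu_j=\lambda_j^{1/2}$ and
\[
 v_j=\e^{-\tau t}[u]_j\,,\qquad
 y_j^\pm=\e^{-\tau t}\left([u]_j'\pm\mu_j[u]_j\right),\qquad
 F_j=-\e^{-\tau t}[Vu]_j\,.
\]
The equation $[u]_j''=\lambda_j[u]_j-[Vu]_j$ gives
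\begin{equation}\label{e:system}
 (y_j^\pm)'=(\pm\mu_j-\tau)\,y_j^\pm+F_j\,,\qquad
 v_j'=-(\mu_j+\tau)\,v_j+y_j^+\,.
\end{equation}
Moreover,
\begin{equation}\label{e:compare}
 \e^{-2\tau t}I\leq\sum_j\left(v_j^2+(y_j^+)^2+(y_j^-)^2\right)
 \leq2\,\e^{-2\tau t}I\,.
\end{equation}
Let $S=I(0)+\e^{-2\tau T}I(T)$, and let $b_j$ be the sum of the six
values of $|v_j|$, $|y_j^+|$ and $|y_j^-|$ at $0$ and $T$. By
\eqref{e:compare}, $\sum b_j^2\leq12\,S$.

Write $p_j=\mu_j+\tau$ and $q_j=|\mu_j-\tau|$. Condition \eqref{e:tau}
says that $p_jq_j\geq\Lambda+1$; for $j=0$ it gives $\tau\geq1$.
Considering $\mu_j\leq2\tau$ and $\mu_j>2\tau$ separately, we get
$p_j\geq q_j\geq1/(3\tau)$. Applying \eqref{e:ode} first to $v_j$ and
then to $y_j^+$ gives
\[
 \|v_j\|\leq\frac{b_j}{p_j^{1/2}}+\frac{b_j}{p_j\,q_j^{1/2}}
 +\frac{\|F_j\|}{p_jq_j}
 \leq\frac{2b_j}{\tau^{1/2}}+\frac{\|F_j\|}{\Lambda+1}\,.
\]
Now take the $\ell^2$ norm in $j$. Since
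$\sum\|F_j\|^2\leq\Lambda^2\sum\|v_j\|^2<\infty$, the last term can be
absorbed, leaving
\begin{equation}\label{e:Fbound}
 \tau\sum_j\|F_j\|^2\leq\Lambda^2\,\tau\sum_j\|v_j\|^2
 \leq48\,\Lambda^2(\Lambda+1)^2\,S\,.
\end{equation}
Finally, \eqref{e:ode} and \eqref{e:system} also give
\begin{align*}
 \sup|y_j^\pm|&\leq b_j+(3\tau)^{1/2}\|F_j\|\,,\\
 \sup|v_j|&\leq b_j+p_j^{-1/2}\|y_j^+\|
 \leq b_j+q_j^{1/2}\|y_j^+\|\leq2b_j+(3\tau)^{1/2}\|F_j\|\,.
\end{align*}
Squaring, summing over $j$, and using \eqref{e:compare} and
\eqref{e:Fbound} proves \eqref{e:three}.
\end{proof}

\end{document}
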